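\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wN}{\widetilde N}
\newcommand{\wM}{\widetilde M}
\newcommand{\wn}{\widetilde\nu}

\title{Soft modes of nearly isostatic random spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our purpose is to prove a prediction of Wyart, Nagel and Witten: a disordered spring network with excess coordination $\Delta z$ has at least $c\omega$ vibrational modes per node below the frequency $\omega$, as soon as $\omega\geq C\Delta z$. First, we bound from below the number of small singular values of a matrix that consists of an arbitrary deterministic part and of independent, sparse random rows. Second, we apply this estimate to graphs of bounded degree whose nodes are placed in $\R^d$ with independent errors, for instance Gaussian errors of any fixed variance. We obtain the predicted bound whenever a positive fraction of the nodes has at most $d+1$ neighbors. For a smoothed count of the modes, $d+1$ may be replaced by $d+2$. This covers all nearly isostatic graphs in two dimensions, and all but the nearly $6$-regular ones in three dimensions.
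\end{abstract}

\tableofcontents

\section{Introduction}
This paper has two goals. The first is a lower bound on the number of \textit{small singular values} of random matrices in which most entries are deterministic and arbitrary. The second is to deduce from it that weakly connected, disordered spring networks have far more low-frequency vibrations than an elastic continuum. Such networks are the standard harmonic model for granular packings, emulsions and covalent glasses, and their excess of soft modes is a widely used explanation of the so-called boson peak. We refer to \cite{OSLN,WSNW,LKMSS} for background. Below we recall the problem, then describe the matrix estimate, and finally state its consequences for networks.
\smallskip

Consider $n$ unit masses at points $p_v\in\R^d$, joined by relaxed springs of unit stiffness along the edges of a graph $(V,E)$. The energy of a small displacement $u$ is
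\[
\frac12|Ru|^2=\frac12\sum_{vw\in E}\Big(\frac{p_v-p_w}{|p_v-p_w|}\cdot(u_v-u_w)\Big)^2,
\]
and the frequencies are the square roots of the eigenvalues of $R^*R$. Let $\nu(\omega)$ be the (expected) number of frequencies in $[0,\omega]$ per node. Let $z$ be the mean degree and $\Delta z=z-2d$ the \textit{excess coordination}. If $\Delta z=0$, there are as many springs as degrees of freedom, and the network is called \textit{isostatic}. Debye's law for an elastic solid reads $\nu(\omega)\sim\omega^d$. Simulations of jammed spheres \cite{OSLN,SLN} show instead that the density of states has a plateau, which extends down to a frequency of order $\Delta z$. To explain this, Wyart, Nagel and Witten \cite{WNW} (see also \cite{WSNW}) proposed the bound
\begin{equation}\label{wnw}
\nu(\omega)\geq c\,\omega\qquad\text{for }C\Delta z\leq\omega\leq1 .
\end{equation}
They cut the network into boxes, which creates zero modes, and they built trial functions under the hypothesis that these modes extend through the boxes.

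That hypothesis can fail. The twisted kagome lattice is isostatic, but its zero modes live at the cuts and its spectrum is of Debye type \cite{SSML}. Numerically, the zero modes of cut jammed packings are mostly localized as well \cite{SSL}. Yan, DeGiuli and Wyart \cite{YDW} therefore gave another argument, in which springs are added rather than cut, and stated the expectation that \eqref{wnw} holds for generic isostatic networks. Their argument relies on a scaling ansatz and on the approximate orthogonality of trial modes, both of which they test numerically. The plateau is also predicted by effective medium theory \cite{W} and by mean-field models with independent edge directions \cite{BPPS}. Independent directions, however, do not in general come from any placement of the nodes, cf.\ \cite[Section 7]{Z}. We know of no proof of \eqref{wnw} for a general class of networks embedded in $\R^d$.

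The difficulty is that the modes cannot be found one node at a time. A node with $d+1$ neighbors is soft by itself only if $d+2$ points nearly lie in a hyperplane. This amounts to two conditions and yields only $\nu(\omega)\geq c\omega^2$. A graph without short cycles has no small rigid pieces to which one could turn instead.
\smallskip

\textbf{Small singular values.} We study a matrix $A$ that consists of an arbitrary deterministic block and $k$ independent random rows. Each random row lies in its own subspace of bounded dimension, and its law charges paths that cross any given hyperplane of that subspace (Definition \ref{def}). We show that $A^*A$ and $AA^*$ together have on average at least $ck\omega$ eigenvalues in $[0,\omega^2]$ (Proposition \ref{strong}). The main steps are as follows.
\begin{itemize}
\item At a frequency $\eta$ comparable to $\omega$, one row sees the rest of the matrix through a quadratic form. Let $\Phi$ be the geometric mean of the two largest eigenvalues of this form.
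\item We delete a sparse random set of rows. If $A$ has few small singular values, the resulting matrix has soft right singular vectors of local weight at least $c\Phi$.
\item We replace the same rows by full constraints. The resulting matrix has soft left singular vectors of local weight at least $c\eta^2/\Phi$.
\item The value of $\Phi$ for the first matrix is at least as large as for the second. Hence the two weights add up to at least $c\eta$.
\end{itemize}
No information on the spatial extent of the modes enters. Sparse cutting and sparse adding of springs appear separately in the heuristic arguments of \cite{DLW} and \cite{YDW}. Here the two operations are compared with each other. Bounds of the same order are known for dense matrices with independent entries \cite{Sz,Wei}. The lower bounds on the density of states of the Anderson model \cite{Weg,HM} are related as well, but they use that the operator is monotone in the random variables, which is not the case here.
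\smallskip

\textbf{Soft modes of random networks.} We state the results in two dimensions and refer to Section \ref{S:net} for general $d$. Take any graph of bounded degree with $0\leq\Delta z\leq\frac12$, drawn in the plane with edges of length at most one (crossings are allowed). Move the nodes by independent Gaussian vectors of variance $\sigma^2>0$. If $\theta_3$ is the fraction of nodes with at most three neighbors, then
\begin{equation}\label{intro1}
\nu(\omega)\geq c\,\theta_3\,\omega-\tfrac14\Delta z\qquad\text{for }0<\omega\leq1 .
\end{equation}
The constant $c>0$ depends only on $\sigma$ and on the maximal degree. This proves \eqref{wnw} unless almost all nodes have exactly four neighbors. For every such graph, the smoothed count $\wn(\omega)=\int\frac{\omega^2}{\lambda^2+\omega^2}\,d\nu(\lambda)$ satisfies
\begin{equation}\label{intro2}
\wn(\omega)\big(\wn(\omega)+\tfrac12\Delta z\big)\geq c\,\omega^2\qquad\text{for }0<\omega\leq1,
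\end{equation}
and so \eqref{wnw} holds for $\wn$. In particular, Gaussian displacements of any size rule out Debye's law for every periodic isostatic network in the plane, including the twisted kagome lattice.

Three limitations should be kept in mind. First, the positions are independent, so we do not treat jammed packings themselves, although the graph may be the contact graph of such a packing. Second, the laws of neighboring nodes must overlap, and $c$ degenerates as $\sigma\to0$. Without overlap the bounds are false (Remark \ref{optimal}). Third, we need nodes of low degree. For $4$-regular graphs in $\R^2$ we obtain only \eqref{intro2}, and $6$-regular graphs in $\R^3$ are not covered.
\smallskip

\textbf{Structure of the paper.} Section \ref{S:frame} fixes the model and the notation. The matrix estimates are stated and proved in Section \ref{S:mat}, and the results on networks in Section \ref{S:net}. Appendix \ref{S:app} contains two elementary facts on polynomials.

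\section{General framework}\label{S:frame}
We write $\ex{\cdot}$ for the expectation. All vector spaces are real, Euclidean and finite-dimensional, and $P_X$ is the orthogonal projection onto a subspace $X$.

\subsection{Counting functions}
Let $A:\mathcal H\to\mathcal K$ be linear. We denote by $N_A(\omega)$ and $M_A(\omega)$ the numbers of eigenvalues in $[0,\omega^2]$ of $A^*A$ and $AA^*$, respectively. Their smoothed versions are
\[
\wN_A(\eta)=\tr\,\eta^2(A^*A+\eta^2)^{-1},\qquad \wM_A(\eta)=\tr\,\eta^2(AA^*+\eta^2)^{-1}.
\]
Since $A^*A$ and $AA^*$ have the same nonzero eigenvalues,
\begin{equation}\label{index}
M_A-N_A=\wM_A-\wN_A=\dim\mathcal K-\dim\mathcal H .
\end{equation}
In mechanics this is the Maxwell--Calladine count \cite{C}. Moreover,
\begin{equation}\label{average}
\wN_A(\eta)=\int_0^\infty N_A(\lambda)\,\frac{2\eta^2\lambda}{(\lambda^2+\eta^2)^2}\,d\lambda ,
\end{equation}
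and likewise for $\wM_A$. The weight in \eqref{average} is a probability density that gives mass at most $\eta^2/\omega^2$ to $(\omega,\infty)$. Finally, if $A'$ arises from $A$ by appending $j$ rows, the min-max principle and \eqref{index} give
\begin{equation}\label{interlace}
0\leq N_A-N_{A'}\leq j,\qquad 0\leq M_{A'}-M_A\leq j .
\end{equation}

\subsection{Description of random networks}
Let $d\geq2$ and let $(V,E)$ be a finite simple graph with $n$ nodes. To include boundary conditions, we allow a possibly empty set $V_0\subset V$ of \textit{anchored} nodes. For distinct positions $p_v\in\R^d$ we define $R:(\R^d)^V\to\R^E\times(\R^d)^{V_0}$ by
\[
(Ru)_{vw}=\frac{p_v-p_w}{|p_v-p_w|}\cdot(u_v-u_w)\quad(vw\in E),\qquad (Ru)_v=u_v\quad(v\in V_0).
\]
We set $\Delta z=\frac2n(|E|+d|V_0|-dn)$, so that $M_R=N_R+\frac n2\Delta z$. Our hypotheses are:
\begin{itemize}
\item[(A1)] Every node has degree at most $z_{\max}$.
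\item[(A2)] The positions $p_v$ are independent and have densities.
\item[(A3)] There is $\beta>0$ with the following property. For every $v\in V$ there is a ball $O_v$ on which the densities of $p_v$ and of $p_w$, for all neighbors $w$ of $v$, are at least $\beta/|O_v|$.
\end{itemize}
\begin{example}\label{gauss}
Let $\bar p_v\in\R^d$ satisfy $|\bar p_v-\bar p_w|\leq1$ for $vw\in E$. Let the $p_v-\bar p_v$ be independent centered Gaussian vectors with covariance $\sigma^2\mathrm{Id}$, $\sigma>0$. Then (A2) and (A3) hold with $\beta=\beta(d,\sigma)$.
\end{example}
The quantities of interest are
\[
\nu(\omega)=\tfrac1n\ex{N_R(\omega)},\qquad\wn(\omega)=\tfrac1n\big\langle\wN_R(\omega)\big\rangle,\qquad
\theta_l=\tfrac1n\#\{v\in V\setminus V_0:\deg v\leq l\}.
\]

\section{Small singular values}\label{S:mat}
\subsection{Definition and estimates}
Let $F$ be a Euclidean space and $\kappa\in(0,1]$. A \textit{$\kappa$-path} is a $C^1$ family $(X^\tau)_{\tau\in[0,1]}$ of nonzero subspaces of $F$ with $\|\frac{d}{d\tau}P_{X^\tau}\|\leq1/\kappa$. A random $\kappa$-path \textit{generates} a random subspace $X$ if $X$ has the law of $X^\tau$, where $\tau$ is uniform on $[0,1]$ and independent of the path.

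\begin{definition}[Crossing]\label{def}
\begin{enumerate}[(i)]
\item A random subspace of $F$ is weakly $\kappa$-crossing if it is generated by a random $\kappa$-path with the following property. For every scalar product $Q$ on $F$, with probability at least $\kappa$, some nonzero vector of $X^0$ is $Q$-orthogonal to some $X^\tau$.
\item Let $\dim F\geq2$. A random line in $F$ is strongly $\kappa$-crossing if it is generated by a random $\kappa$-path with the following property. For all orthonormal $e,e'\in F$, with probability at least $\kappa$, some $X^\tau$ contains a unit vector $r$ with $r\cdot e=0$ and $|r\cdot e'|\geq\kappa$.
\end{enumerate}
\end{definition}
For example, a uniformly distributed line has both properties, with $\kappa$ depending only on $\dim F\geq2$. It is generated by a half-turn in a random plane.

Let $F_1,\dots,F_k$ be mutually orthogonal subspaces of $\mathcal H$ of dimension at most $D$, and let $X_i\subset F_i$ be independent random subspaces. Let $A_0:\mathcal H\to\mathcal K_0$ be any deterministic linear map. We consider
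\begin{equation}\label{A}
A:\mathcal H\to\mathcal K_0\times X_1\times\dots\times X_k,\qquad Au=(A_0u,P_{X_1}u,\dots,P_{X_k}u).
\end{equation}

\begin{proposition}[Sharp count]\label{strong}
Suppose that each $X_i$ is a strongly $\kappa$-crossing line in $F_i$. There is $c=c(\kappa,D)>0$ such that
\[
\ex{N_A(\omega)+M_A(\omega)}\geq c\,k\,\omega\qquad\text{for all }\omega\in(0,1].
\]
\end{proposition}

\begin{proposition}[Smoothed count]\label{weak}
Suppose that each $X_i$ is weakly $\kappa$-crossing in $F_i$. Then
\[
\big\langle\wM_A(\eta)\big\rangle\Big(\big\langle\wN_A(\eta)\big\rangle+k\eta^2\Big)\geq\tfrac14\kappa^4k^2\eta^2\qquad\text{for all }\eta>0.
\]
\end{proposition}
Neither estimate depends on $A_0$. The proofs are in Section \ref{S:p1}.

\subsection{Proofs}\label{S:p1}
We begin with two lemmas on a single block. Fix a linear map $B$ defined on $\mathcal H$, a subspace $F\subset\mathcal H$ and $\eta>0$. Put $g=\eta^2(B^*B+\eta^2)^{-1}$ and define quadratic forms on $F$ by
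\[
Q(f)=\eta^2|f|^2+f\cdot gf,\qquad H(f)=Q(f)-|gf|^2 .
\]
Since $0\leq g\leq1$, we have $0\leq H\leq Q$, and $Q$ defines a scalar product $Q(\cdot,\cdot)$. For a subspace $X\subset F$, let $Q_X$ and $H_X$ be the symmetric operators on $X$ that represent these forms. We write
\[
B_Xu=(Bu,P_Xu),\qquad g_X=\eta^2(B_X^*B_X+\eta^2)^{-1},\qquad h_X=\eta^2(B_XB_X^*+\eta^2)^{-1}.
\]
The \textit{$X$-block} of an operator on the target space of $B_X$ is its compression to the last factor $X$. In this section smoothed counts are evaluated at $\eta$.

\begin{lemma}[Resolvent identities]\label{res}
\begin{enumerate}[(i)]
\item $g_X=g-gQ_X^{-1}P_Xg$.
\item If $(f_j)$ is a $Q$-orthonormal basis of $X$, then
\[
\wN_B-\wN_{B_X}=\sum_j|gf_j|^2,\qquad \wM_{B_X}-\wM_B=\sum_jH(f_j).
\]
\item If $f\in F$ and $P_Xf=0$, then $\min_{r\in X}Q(f-r)=\eta^2|f|^2+f\cdot g_Xf$.
\item The $X$-blocks of $h_X$ and $h_X^2$ are $\eta^2Q_X^{-1}$ and $\eta^2Q_X^{-1}H_XQ_X^{-1}$.
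\end{enumerate}
\end{lemma}
\begin{proof}
Since $B_X^*B_X=B^*B+P_X$, (i) is the Woodbury formula. We take its trace and use $Q_X^{-1}=\sum_jf_j\otimes f_j$ to get the first identity in (ii). The second follows from \eqref{index}. In (iii) we have $Q(f,r)=r\cdot gf$ for $r\in X$. So the minimum equals $Q(f)-gf\cdot Q_X^{-1}P_Xgf$, and we apply (i). For (iv), the Schur complement of $BB^*+\eta^2$ in $B_XB_X^*+\eta^2$ is the compression to $X$ of
\[
\eta^2+1-B^*(BB^*+\eta^2)^{-1}B=\eta^2+g .
\]
This gives the block of $h_X$. The derivation $\frac\eta2\partial_\eta$ maps $h_X$ to $h_X-h_X^2$ and $Q_X$ to $H_X$. Applying it to the formula for the block of $h_X$ gives the block of $h_X^2$.
\end{proof}

Now let $\dim F\geq2$ and $\omega\geq5\eta$. Let $q_1\geq q_2>0$ be the two largest eigenvalues of $Q_F$, and set $\Phi=\sqrt{q_1q_2}$. For a line $X\subset F$ we define the local weights of the low spectrum,
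\[
a(X)=\tr\big(P_F\mathbf 1_{[0,\omega^2]}(B_X^*B_X)\big),\qquad b(X)=\text{$X$-block of }\mathbf 1_{[0,\omega^2]}(B_XB_X^*),
\]
and the nonnegative increments
\[
\xi(X)=\wM_{B_X}-\wM_B,\qquad\zeta(X)=\wN_{B_X}-\wN_{B_F}.
\]

\begin{lemma}[Local estimates]\label{local}
Let $B$ be deterministic and let $X$ be a strongly $\kappa$-crossing line in $F$. Put $c_0=\kappa^5/128$.
\begin{enumerate}[(i)]
\item If $\ex{\xi(X)}\leq\kappa^3/16$, then $\ex{a(X)}\geq c_0\Phi$.
\item If $\ex{\zeta(X)}\leq\kappa^3/16$, then $\ex{b(X)}\geq c_0\eta^2/\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Step 1. Preparations. Since $\omega\geq5\eta$, the spectral theorem gives
\begin{equation}\label{low}
\mathbf 1_{[0,\omega^2]}(B_X^*B_X)\geq g_X^2-\tfrac1{25}g_X,\qquad
\mathbf 1_{[0,\omega^2]}(B_XB_X^*)\geq h_X^2-\tfrac1{25}h_X .
\end{equation}
A $\kappa$-path of lines is spanned by unit vectors $r(\tau)$ with $|\dot r|\leq1/\kappa$. Hence, for every point $r_0$ of the path and every $s\in(0,1]$,
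\begin{equation}\label{time}
\big|\{\tau\in[0,1]:|r(\tau)-r_0|\leq s\}\big|\geq\kappa s .
\end{equation}
Write $X=\R r$ with $|r|=1$, and let $e'$ be a unit eigenvector for $q_1$. By Definition \ref{def} (ii) and \eqref{time}, $|r\cdot e'|\geq\kappa/2$ holds with probability at least $\kappa^3/2$. In case (i), the event $\xi>\frac14$ has probability at most $\kappa^3/4$. In case (ii) the same is true for $\zeta$. We may therefore fix a deterministic unit vector $r_*\in F$ with
\begin{equation}\label{star}
Q(r_*)\geq\tfrac14\kappa^2q_1,
\end{equation}
such that $\xi(\R r_*)\leq\frac14$ in case (i) and $\zeta(\R r_*)\leq\frac14$ in case (ii).
\smallskip

Step 2. Proof of (i). By Lemma \ref{res} (ii) we have $H(r_*)\leq\frac14Q(r_*)$, and so $|gr_*|\geq\frac34Q(r_*)^{1/2}$. In particular $r_*\cdot gr_*>0$, and we can set $e=P_Fgr_*/|P_Fgr_*|$. Let $e'$ be a unit eigenvector for the largest eigenvalue of $Q_{F\cap e^\perp}$. That eigenvalue is at least $q_2$. Thus, with probability at least $\kappa$, the path contains a point $r_0$ with
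\[
r_0\cdot gr_*=0,\qquad Q(r_0)\geq\kappa^2q_2 .
\]
Let $r\in F$ be a unit vector with $|r-r_0|\leq s:=\frac\kappa5\sqrt{q_2/q_1}$, and let $X=\R r$. Then
\[
Q(r-r_0)^{1/2}\leq\tfrac15Q(r_0)^{1/2}\leq\tfrac14Q(r)^{1/2},
\]
and hence $|r\cdot gr_*|=|(r-r_0)\cdot gr_*|\leq\frac14Q(r)^{1/2}Q(r_*)^{1/2}$. Since $|gr|\leq Q(r)^{1/2}$, Lemma \ref{res} (i) yields
\[
|g_Xr_*|\geq|gr_*|-\frac{|gr|\,|r\cdot gr_*|}{Q(r)}\geq\tfrac12Q(r_*)^{1/2}.
\]
We test \eqref{low} with $r_*$ and use $g_X\leq g$ and \eqref{star}. This gives $a(X)\geq(\frac14-\frac1{25})Q(r_*)\geq\kappa^2q_1/20$. By \eqref{time},
\[
\ex{a(X)}\geq\kappa\cdot\kappa s\cdot\frac{\kappa^2q_1}{20}=\frac{\kappa^5}{100}\Phi .
\]

Step 3. Proof of (ii). Let $W\subset F$ be the hyperplane that is $Q$-orthogonal to $r_*$. By Lemma \ref{res} (ii), $\zeta(\R r_*)=\sum_j|gf_j|^2$ for every $Q$-orthonormal basis $(f_j)$ of $W$. Therefore $H\geq\frac34Q$ on $W$. With probability at least $\kappa$ the path contains a point $r_0\in W$. Put $t=Q(r_0)^{1/2}$. The product $Q(r_0)Q(r_*)$ is the $Q$-Gram determinant of two unit vectors, so it is at most $q_1q_2$. By \eqref{star} this gives $t\leq2\sqrt{q_2}/\kappa$.

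Let $r\in F$ be a unit vector with $|r-r_0|\leq s:=t/(4\sqrt{q_1})$, and note that $s\leq\frac14$. We have $H(r-r_0)\leq Q(r-r_0)\leq t^2/16$, and hence
\[
Q(r)^{1/2}\leq\tfrac54t,\qquad H(r)^{1/2}\geq\tfrac12t .
\]
By \eqref{low} and Lemma \ref{res} (iv),
\[
b(\R r)\geq\frac{\eta^2}{Q(r)}\Big(\frac{H(r)}{Q(r)}-\frac1{25}\Big)\geq\frac{\eta^2}{16t^2}.
\]
By \eqref{time}, the integral of $b$ along such a path is at least $\kappa\eta^2/(64t\sqrt{q_1})\geq\kappa^2\eta^2/(128\Phi)$. Thus $\ex{b(X)}\geq\kappa^3\eta^2/(128\Phi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
Set
\[
m=\ex{N_A(\omega)+M_A(\omega)},\qquad\varepsilon=\frac{\kappa^3}{64D},\qquad\eta=\sqrt\varepsilon\,\omega .
\]
Then $\omega\geq5\eta$. We may assume that $m<\varepsilon k/2$, since otherwise the claim holds.
\smallskip

Step 1. Two modified matrices. For $S\subset\{1,\dots,k\}$, let $A_S^-$ arise from $A$ by deleting the blocks $P_{X_l}$, $l\in S$. Let $A_S^+$ arise from $A$ by replacing these blocks with $P_{F_l}$. Each replacement amounts to appending at most $D-1$ rows.

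Put $J=\lfloor m/\varepsilon\rfloor+1\leq k$. Let $\pi$ be a uniform permutation of $\{1,\dots,k\}$ and let $j$ be uniform in $\{0,\dots,J-1\}$, independent of each other and of $A$. We set
\[
S=\{\pi(1),\dots,\pi(j)\},\qquad i=\pi(j+1).
\]
Note that $|S|\leq m/\varepsilon<k/2$. Let $B^\pm$ be $A_S^\pm$ without its $i$-th block. Up to the order of the blocks,
\[
B^\pm_{X_i}=A_S^\pm,\qquad B^-=A^-_{S\cup\{i\}},\qquad B^+_{F_i}=A^+_{S\cup\{i\}}.
\]
We use the notation of Lemma \ref{local} with $F=F_i$ and $X=X_i$. A superscript $\pm$ indicates that $B=B^\pm$.
\smallskip

Step 2. The increments are small. For fixed $\pi$ and $A$, the sums over $j$ of the two differences below telescope. So for $\lambda\leq\omega$,
\[
\big\langle M_{A_S^-}(\lambda)-M_{A^-_{S\cup\{i\}}}(\lambda)\big\rangle\leq\frac mJ\leq\varepsilon,\qquad
\big\langle N_{A_S^+}(\lambda)-N_{A^+_{S\cup\{i\}}}(\lambda)\big\rangle\leq\frac mJ\leq\varepsilon .
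\]
For $\lambda>\omega$ the differences are at most $1$ and $D-1$, by \eqref{interlace}. The weight in \eqref{average} gives mass at most $\varepsilon$ to this range. Since $D\geq2$, we obtain
\begin{equation}\label{incr}
\ex{\xi^-+\zeta^+}\leq(D+2)\varepsilon\leq\kappa^3/32 .
\end{equation}

Step 3. Lower bound on the local weights. Let $\mathcal G$ be generated by $\pi$, $j$ and $(X_l)_{l\neq i}$. Given $\mathcal G$, the maps $B^\pm$ are deterministic and $X_i$ has its original law. By \eqref{incr}, the event $\ex{\xi^-+\zeta^+\,|\,\mathcal G}\leq\kappa^3/16$ has probability at least $\frac12$. On this event Lemma \ref{local} (i) applies to $B^-$ and Lemma \ref{local} (ii) applies to $B^+$. Moreover $(B^+)^*B^+\geq(B^-)^*B^-$, so that $Q^+\leq Q^-$ and $\Phi^+\leq\Phi^-$. On the same event we thus have
\[
\ex{a^-+b^+\,|\,\mathcal G}\geq c_0\Big(\Phi^-+\frac{\eta^2}{\Phi^+}\Big)\geq2c_0\eta .
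\]
It follows that $\ex{a^-+b^+}\geq c_0\eta$.
\smallskip

Step 4. Conclusion. Given $S$ and $A$, the index $i$ is uniform on the complement of $S$, which has more than $k/2$ elements. Since the $F_i$ are orthogonal, the sum of $a^-$ over these indices is at most $N_{A_S^-}(\omega)$. The sum of $b^+$ is at most $M_{A_S^+}(\omega)$. With \eqref{interlace} we get
\[
c_0\sqrt\varepsilon\,\omega\leq\frac2k\big\langle N_{A_S^-}(\omega)+M_{A_S^+}(\omega)\big\rangle
\leq\frac2k\big(m+D\ex{|S|}\big)\leq\frac2k\Big(1+\frac D\varepsilon\Big)m ,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Fix $i$ and condition on $(X_l)_{l\neq i}$. Let $B$ be $A$ without its $i$-th block, and let $F=F_i$. For $X\subset F$ put
\[
\widetilde a_i(X)=\tr(P_Fg_X),\qquad\widetilde b_i(X)=\eta^2\tr Q_X^{-1}.
\]
Consider a $\kappa$-path and a vector $f\in X^0$ with $Q(f)=1$. Let $r=r(\tau)$ be the $Q$-orthogonal projection of $f$ onto $X^\tau$. We write $\chi(\tau)=Q(f-r)\leq1$ and $P=P_{X^\tau}$. Since $\dot r=\dot Pr+P\dot r$ and $f-r$ is $Q$-orthogonal to $X^\tau$,
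\[
\dot\chi=-2Q(f-r,\dot Pr-r')\qquad\text{for every }r'\in X^\tau .
\]
We have $P\dot Pr=0$, and $|r|^2\leq\widetilde b_i(X^\tau)/\eta^2$ because $Q(r)\leq1$. Lemma \ref{res} (iii), applied to $\dot Pr$, therefore gives
\[
|\dot\chi(\tau)|\leq\frac2{\kappa\eta}\Big(\big(\eta^2+\widetilde a_i(X^\tau)\big)\,\widetilde b_i(X^\tau)\Big)^{1/2}.
\]
Always $\chi(0)=0$. For the random path that generates $X_i$, with probability at least $\kappa$ we can choose $f$ so that $\chi$ attains the value $1$. Integrating in $\tau$ and taking expectations, we find
\[
\tfrac12\kappa^2\eta\leq\Big\langle\big((\eta^2+\widetilde a_i(X_i))\,\widetilde b_i(X_i)\big)^{1/2}\Big\rangle .
\]
Now $\sum_i\widetilde a_i(X_i)\leq\wN_A$, and $\sum_i\widetilde b_i(X_i)\leq\wM_A$ by Lemma \ref{res} (iv). We sum over $i$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Soft modes of spring networks}\label{S:net}
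The rows of $R$ are not independent, because moving one node rotates all springs attached to it. We will eliminate well separated nodes of low degree and thereby reach a matrix of the form \eqref{A}. We first state the results for finite networks and then pass to infinite volume.

\subsection{Finite networks}
\begin{theorem}[Wyart--Nagel--Witten bound]\label{T1}
Assume (A1)--(A3). There is $c=c(d,z_{\max},\beta)>0$ such that
\[
\nu(\omega)\geq c\,\theta_{d+1}\,\omega-\tfrac14\Delta z\qquad\text{for all }\omega\in(0,1].
\]
In particular, $\nu(\omega)\geq\frac c2\theta_{d+1}\omega$ whenever $\Delta z\leq2c\,\theta_{d+1}\omega$.
\end{theorem}

\begin{theorem}[Smoothed bound]\label{T2}
Assume (A1)--(A3). There is $c=c(d,z_{\max},\beta)>0$ such that
\[
\wn(\omega)\Big(\wn(\omega)+\tfrac12\max\{\Delta z,0\}\Big)\geq c\,\theta_{d+2}^2\,\omega^2\qquad\text{for all }\omega\in(0,1].
\]
In particular, $\wn(\omega)\geq\min\{\frac12,c\,\theta_{d+2}^2\}\,\omega$ whenever $\Delta z\leq\omega$.
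\end{theorem}

\begin{remark}[Nodes of low degree]
Let $V_0=\emptyset$. If $d=2$, Markov's inequality gives $\theta_4\geq(1-\Delta z)/5$, and \eqref{intro2} follows. In any dimension,
\[
\frac1n\#\{v:\deg v\neq2d\}\leq\frac1n\sum_v|\deg v-2d|\leq\Delta z+4d\,\theta_{2d-1}.
\]
So for small $\Delta z$, Theorem \ref{T1} with $d=2$ and Theorem \ref{T2} with $d=3$ apply unless almost all nodes have degree $2d$. Contact graphs of simulated jammed packings in these dimensions have a positive fraction of nodes of degree $d+1$, see \cite{CCPZ}.
\end{remark}

\begin{remark}[Zero modes and fluctuations]
The count $N_R$ includes zero modes. If the graph is generically rigid, there are almost surely at most $d(d+1)/2$ of them. Moving one node changes $N_R(\omega)$ by at most $z_{\max}$, by \eqref{interlace}. McDiarmid's inequality \cite{McD} thus gives
\[
\mathbb P\big(|\tfrac1nN_R(\omega)-\nu(\omega)|>t\big)\leq2\exp(-2nt^2/z_{\max}^2),
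\]
and the same holds for the smoothed count. Masses and stiffnesses in $[1/\Lambda,\Lambda]$ change each frequency by a factor of at most $\Lambda$.
\end{remark}

\begin{remark}[Optimality]\label{optimal}
Consider disjoint stars, each with a free center and $d$ anchored leaves. Then $\Delta z=0$ and $\theta_{d+1}=1/(d+1)$. The smallest frequency of a star is comparable to the smallest singular value of the matrix of its $d$ edge directions. Suppose first that all positions are uniform in one ball. Given the center, the directions are independent with bounded densities, so $\nu(\omega)\leq C\omega$. The linear order in both theorems is therefore optimal. Suppose next that the nodes of each star are confined to small balls around the vertices of a fixed simplex. Then the spectrum has a gap at zero, so (A3) cannot be dropped.
\end{remark}

\subsection{Periodic graphs}
Consider a $\mathbb Z^d$-periodic graph in $\R^d$ with finitely many nodes and edges per cell. Move its nodes by independent Gaussian vectors with covariance $\sigma^2\mathrm{Id}$, $\sigma>0$, and restrict it to a cube of $L^d$ cells, with $V_0=\emptyset$. The operators $R^*R$ are uniformly bounded, and the diagonal entries of their powers are local functions of the positions. Hence the expected eigenvalue distributions per node converge weakly as $L\to\infty$. We write $\nu_\infty(\omega)$ for the mass of $[0,\omega^2]$ under the limit, and $\wn_\infty$ for its smoothed version.

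\begin{corollary}[Failure of Debye's law]\label{cor}
Let the periodic graph have mean degree $2d$.
\begin{enumerate}[(i)]
\item If some node has degree at most $d+1$, there is $c>0$ such that $\nu_\infty(\omega)\geq c\omega$ for all $\omega\in(0,1]$.
\item If some node has degree at most $d+2$, as is always the case for $d=2$, there is $c>0$ such that $\wn_\infty(\omega)\geq c\omega$ for all $\omega\in(0,1]$. Moreover, $\limsup_{\omega\to0}\nu_\infty(\omega)/\omega>0$.
\end{enumerate}
\end{corollary}

\subsection{Proofs}
We call a set of unanchored nodes \textit{separated} if any two of them have graph distance at least three. By a greedy choice, every set of $k$ unanchored nodes has a separated subset of at least $k/(1+z_{\max}^2)$ nodes. Edge directions are invariant under translations and dilations. When we discuss a node $v$ and its neighbors, we therefore use coordinates in which $O_v$ is the open unit ball $O$. Below, $c>0$ depends only on $d$, $z_{\max}$ and $\beta$, and may change from line to line. We need three lemmas.

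\begin{lemma}[Degree at most $d$]\label{small}
Under (A1)--(A3) we have $\nu(\omega)\geq c\,\theta_d\,\omega$ for $\omega\in(0,1]$.
\end{lemma}
\begin{proof}
Let $v$ be unanchored with $\deg v\leq d$. With probability at least $c$ its neighbors lie in $\frac12O$. They then lie in a hyperplane that meets $\frac12O$. With conditional probability at least $c\omega$, the point $p_v$ lies in $O\setminus\frac34O$ and within distance $\omega/(4\sqrt d)$ of that hyperplane. In this event let $u_v$ be a unit normal of the hyperplane, and let $u$ vanish at all other nodes. The edges at $v$ have length at least $\frac14$, so $|Ru|\leq\omega$. For the nodes of a separated set these vectors $u$ have disjoint supports, and so do their images $Ru$. The claim follows from the min-max principle.
\end{proof}

For $y=(y_1,\dots,y_l)\in(\R^d)^l$ and $x\in\R^d\setminus\{y_1,\dots,y_l\}$ we define
\[
X(x,y)=\Big\{\big(s_j(y_j-x)\big)_{j=1}^l:\ s\in\R^l,\ \sum_js_j(y_j-x)=0\Big\}\subset(\R^d)^l .
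\]
This is the space of forces that a node in equilibrium at $x$ can exert on neighbors at $y$. If the vectors $y_j-x$ span $\R^d$, it has dimension $l-d$. The next lemma is a form of static condensation.

\begin{lemma}[Elimination of nodes]\label{elim}
Let $I$ be separated, and suppose that the edges at each $v\in I$ span $\R^d$. Let $\mathcal H=(\R^d)^{V\setminus I}$, and let $A_0$ consist of the rows of $R$ that do not involve $I$. For $v\in I$, regard $X_v=X(p_v,(p_w)_{w\sim v})$ as a subspace of $\mathcal H$, supported on the neighbors of $v$. Then $A=(A_0,(P_{X_v})_{v\in I})$ satisfies $N_R\geq N_A$ and $M_R\geq M_A$. The same holds for the smoothed counts.
\end{lemma}
\begin{proof}
Fix $v\in I$ of degree $l$, and let $t_w$, $w\sim v$, be the unit vectors from $p_v$ to $p_w$. Define $Tx=(t_w\cdot x)_w$ for $x\in\R^d$ and $Uu=(t_w\cdot u_w)_w$ for $u\in\mathcal H$. The rows of $R$ at $v$ are $Uu-Tu_v$. The map $U^*$ is an isometry and maps $\ker T^*$ onto $X_v$. Hence
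\[
\min_{u_v}|Uu-Tu_v|=|P_{\ker T^*}Uu|=|P_{X_v}u|,
\]
and the minimizer is linear in $u$. Extending $u\in\mathcal H$ by these minimizers gives a linear map $u\mapsto\widehat u$ with $|R\widehat u|=|Au|$ and $|\widehat u|\geq|u|$. By the min-max principle, $N_R\geq N_A$. At each $v\in I$ we have removed $l$ rows and $d$ columns, and added $l-d$ rows. So the right-hand side of \eqref{index} is the same for $R$ and $A$, and $M_R\geq M_A$. The last claim follows from \eqref{average}.
\end{proof}

The determinants in the next proof are local versions of the pure conditions of White and Whiteley \cite{WW}.

\begin{lemma}[Nodes of degree $d+1$ and $d+2$]\label{geom}
Let $l\in\{d+1,d+2\}$. There are $\kappa>0$ and a compact set $Y_l\subset O^l$ of positive measure, depending only on $d$, with the following property. For each $y\in Y_l$ there are a subspace $F(y)\subset(\R^d)^l$ and a probability measure $\mu_y$ on $O$, with density at most $2^{d+1}/|O|$, such that $X(x,y)$ is weakly $\kappa$-crossing in $F(y)$ when $x$ has law $\mu_y$. If $l=d+1$, it is also a strongly $\kappa$-crossing line.
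\end{lemma}
\begin{proof}
Step 1. A polynomial basis. Let $Y_l\subset O^l$ be any compact set of positive measure on which $y_1,\dots,y_{d+1}$ are affinely independent. Let $\lambda_1(x),\dots,\lambda_{d+1}(x)$ be the barycentric coordinates with respect to these points, and put $\lambda_{d+2}=0$. We define
\[
\phi_1(x)=\big(\lambda_j(x)(y_j-x)\big)_{j=1}^l .
\]
If $l=d+2$, we also define
\[
\phi_2(x)=\big(s_j(y_j-x)\big)_{j=1}^l,\qquad s=\big(\lambda_1(y_{d+2}),\dots,\lambda_{d+1}(y_{d+2}),-1\big).
\]
The two coefficient vectors have sums $1$ and $0$, and $s\neq0$. Hence $(\phi_a(x))_{a\leq l-d}$ is a basis of $X(x,y)$ for $x\notin\{y_1,\dots,y_l\}$. The map $\phi_1$ is quadratic and vanishes at $y_1,\dots,y_{d+1}$, while $\phi_2$ is affine.

If $l=d+2$ we take $F(y)=(\R^d)^l$. If $l=d+1$ we write
\[
\phi_1=\sum_{i<j}\lambda_i\lambda_j\,f_{ij},
\]
where $f_{ij}$ has the entry $y_j-y_i$ in position $j$, the entry $y_i-y_j$ in position $i$, and zeros elsewhere. The $f_{ij}$ are linearly independent, because $(y_j-y_i)_{i\neq j}$ is a basis of $\R^d$ for each $j$. We let $F(y)$ be their span. It has dimension $d(d+1)/2\geq3$ and depends continuously on $y$.

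From now on $x_0$ and $x_1$ are independent and uniform in $O$.
\smallskip

Step 2. Weak crossing along segments. Consider the pairs $(y,\psi)$, where $y\in Y_l$ and $\psi$ is a polynomial of degree at most three that has unit coefficient norm and vanishes at $y_1,\dots,y_{d+1}$. These pairs form a compact set. On it, $\mathbb P(\psi(x_1)<0)$ is positive by Lemma \ref{poly} (i), and lower semicontinuous by Fatou's lemma. So it is bounded below by some $\delta=\delta(d)>0$.

Let $Q$ be a scalar product on $F(y)$. Given $x_0\notin\{y_1,\dots,y_l\}$, consider
\[
\psi(x)=\det\big(Q(\phi_a(x),\phi_b(x_0))\big)_{a,b\leq l-d}.
\]
This polynomial has degree at most three, vanishes at $y_1,\dots,y_{d+1}$, and is positive at $x_0$. With probability at least $\delta$ it therefore has a zero $x$ on the segment $[x_0,x_1]$. If $x$ is not one of the $y_j$, some nonzero vector of $X(x_0,y)$ is then $Q$-orthogonal to $X(x,y)$.
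\smallskip

Step 3. Strong crossing along segments. Let $l=d+1$, and let $e,e'\in F(y)$ be orthonormal. The polynomials $\psi=e\cdot\phi_1$ and $\psi'=e'\cdot\phi_1$ are linearly independent, since the products $\lambda_i\lambda_j$ are. Lemma \ref{poly} (ii) provides a point of $O$ near which $\psi$ changes sign and $\psi'$ does not vanish. Hence, for all small $\delta>0$,
\[
\mathbb P\big(\psi(x_0)<0<\psi(x_1)\text{ and }|\psi'|>\delta\text{ on }[x_0,x_1]\big)>\delta .
\]
The left-hand side is lower semicontinuous in $(y,e,e')$, and these triples form a compact set. After decreasing $\delta(d)$, the inequality thus holds for all of them. In the event above, the segment contains a point $x$ at which $r=\phi_1(x)/|\phi_1(x)|$ satisfies $r\cdot e=0$ and $|r\cdot e'|\geq\delta/C$. Here $C$ is a bound for $|\phi_1|$ on $O\times Y_l$.
\smallskip

Step 4. Conclusion. Since $d\geq2$, the probability that $[x_0,x_1]$ passes within distance $\varrho$ of a given point tends to zero with $\varrho$, uniformly in that point. Choose $\varrho=\varrho(d)$ so that, with probability at least $1-\delta/2$, the segment stays at distance at least $\varrho$ from all $y_j$. We condition on this event. The events in Steps 2 and 3 keep probability at least $\delta/2$. By compactness, the derivative of $x\mapsto P_{X(x,y)}$ is uniformly bounded on the remaining segments. For small $\kappa=\kappa(d)$, the family
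\[
X^\tau=X\big((1-\tau)x_0+\tau x_1,y\big)
\]
is therefore a random $\kappa$-path with the properties required in Definition \ref{def}. Let $\mu_y$ be the law of $(1-\tau)x_0+\tau x_1$ with $\tau$ uniform. One of $\tau$ and $1-\tau$ is at least $\frac12$, so before conditioning this point has density at most $2^d/|O|$. The conditioning costs at most a factor two.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $l=d+1$ for Theorem \ref{T1} and $l=d+2$ for Theorem \ref{T2}. Since $N_R+M_R=2N_R+\frac n2\Delta z$, Theorem \ref{T1} follows from
\begin{equation}\label{goal}
\ex{N_R(\omega)+M_R(\omega)}\geq c\,\theta_{d+1}\,n\,\omega .
\end{equation}
If $\theta_d\geq\theta_l/2$, then \eqref{goal} and Theorem \ref{T2} follow from Lemma \ref{small} and $\wn\geq\nu/2$. Otherwise we fix a separated set $I_0$ of at least $c\theta_ln$ nodes with degrees in $\{d+1,\dots,l\}$.
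\smallskip

Step 1. Sampling the positions. We first sample $p_w$ for $w\notin I_0$. For $v\in I_0$, let $y^v$ list the positions of its neighbors, in the coordinates given by $O_v$. By (A2) and (A3), $y^v\in Y_{\deg v}$ with probability at least $c$. In this event the law of $p_v$ dominates $\beta2^{-d-1}\mu_{y^v}$. We then toss an independent coin with success probability $\beta2^{-d-1}$. On success we draw $p_v$ from $\mu_{y^v}$, and otherwise from the normalized remainder of its law. If $y^v\notin Y_{\deg v}$, we draw $p_v$ from its own law. This procedure produces the correct joint law of the positions.

Let $I\subset I_0$ be the set of successes, so that $\ex{|I|}\geq c\theta_ln$. Let $\mathcal F$ be generated by $I$ and $(p_w)_{w\notin I}$. Given $\mathcal F$, the map $A$ of Lemma \ref{elim} is of the form \eqref{A} with $k=|I|$ and $D=d(d+2)$. Indeed, $A_0$ is deterministic and the $X_v$ are independent. The spaces $F(y^v)$ are orthogonal, since they have disjoint supports. By Lemma \ref{geom} the $X_v$ are weakly crossing, and they are strongly crossing if $l=d+1$.
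\smallskip

Step 2. The sharp count. Let $l=d+1$. Lemma \ref{elim} and Proposition \ref{strong} give
\[
\ex{N_R(\omega)+M_R(\omega)\,|\,\mathcal F}\geq c|I|\omega .
\]
Taking expectations yields \eqref{goal}.
\smallskip

Step 3. The smoothed count. Let $l=d+2$. Lemma \ref{elim} and Proposition \ref{weak} give
\[
\big\langle\wM_R(\omega)\,|\,\mathcal F\big\rangle^{1/2}\Big(\big\langle\wN_R(\omega)\,|\,\mathcal F\big\rangle+n\omega^2\Big)^{1/2}\geq c|I|\omega .
\]
We take expectations and use the Cauchy--Schwarz inequality to obtain
\[
\big(\wn(\omega)+\tfrac12\Delta z\big)\big(\wn(\omega)+\omega^2\big)\geq c\,\theta_{d+2}^2\,\omega^2 .
\]
Since $\|R\|^2\leq2z_{\max}+1$, we have $\wn(\omega)\geq c\omega^2$. The term $\omega^2$ on the left can therefore be absorbed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After a dilation, Example \ref{gauss} shows that (A1)--(A3) hold uniformly in $L$. As $L\to\infty$ we have $\Delta z\to0$, and the relevant fraction $\theta_l$ stays bounded below. Part (i) follows from Theorem \ref{T1}, because the mass of a closed set is upper semicontinuous under weak convergence. The smoothed counts converge, so Theorem \ref{T2} gives the first claim in (ii). Finally, by \eqref{average},
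\[
\frac{\wn_\infty(\omega)}\omega=\int_0^\infty\frac{\nu_\infty(\omega s)}{\omega s}\,\frac{2s^2}{(s^2+1)^2}\,ds .
\]
If $\nu_\infty(\lambda)=o(\lambda)$ as $\lambda\to0$, then $\nu_\infty(\lambda)/\lambda$ is bounded on $(0,\infty)$. The right-hand side then tends to zero by dominated convergence, which contradicts the first claim.
\end{proof}

\appendix
\section{Polynomials that vanish at the vertices of a simplex}\label{S:app}
\begin{lemma}\label{poly}
Let $d\geq2$, and let $y_1,\dots,y_{d+1}$ be affinely independent points of an open ball $O\subset\R^d$. Let $\psi$ and $\psi'$ be real polynomials that vanish at these points.
\begin{enumerate}[(i)]
\item If $\psi\neq0$ has degree at most three, it takes a negative value in $O$.
\item If $\psi$ and $\psi'$ are linearly independent and have degree at most two, there is $x\in O$ with $\psi(x)=0$, $\nabla\psi(x)\neq0$ and $\psi'(x)\neq0$.
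\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $\psi\geq0$ on $O$. Then $\nabla\psi(y_i)=0$ for all $i$. Write $\psi$ as a cubic form in the barycentric coordinates $\lambda_i$. The coefficients of $\lambda_i^3$ and $\lambda_i^2\lambda_j$ vanish, so $\psi=\sum_{i<j<k}c_{ijk}\lambda_i\lambda_j\lambda_k$. On the plane through $y_i,y_j,y_k$ it equals $c_{ijk}\lambda_i\lambda_j\lambda_k$. The product $\lambda_i\lambda_j\lambda_k$ changes sign in this plane near the midpoint of $[y_i,y_j]$. Hence all $c_{ijk}$ vanish, a contradiction.

(ii) We have $\psi=\sum_{i<j}c_{ij}\lambda_i\lambda_j$ with $c_{ij}=\nabla\psi(y_i)\cdot(y_j-y_i)$. So $Z=\{x\in O:\psi(x)=0,\ \nabla\psi(x)\neq0\}$ contains one of the $y_i$ and is a nonempty hypersurface. No nonzero affine function vanishes at all $y_i$, and thus $\psi$ has degree two. Suppose that $\psi'=0$ on $Z$. We show that $\psi$ divides $\psi'$, which contradicts linear independence.

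If $\psi$ is irreducible over $\R$, this holds because the common zeros of two coprime polynomials form a set of dimension at most $d-2$. Otherwise $\psi=\ell_1\ell_2$ with nonconstant affine factors, which are not proportional since $Z\neq\emptyset$. Each factor is nonzero at some $y_i$, and the other factor vanishes there. So both hyperplanes $\{\ell_a=0\}$ meet $O$, and $Z$ contains a nonempty, relatively open part of each. Hence $\ell_1$ and $\ell_2$ both divide $\psi'$.
\end{proof}

\end{document}
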